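# The Madonna–Nikulin criterion in every Picard rank, and the exact rank of critical K3 lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the moduli space of sheaves with isotropic Mukai vector $(r,H,s)$ on a K3 surface $X$. For $r=s=a$, Madonna and Nikulin gave a sufficient condition for $Y\cong X$ and proved it necessary for general $X$ of Picard number $\rho\le2$ with $H\cdot N(X)=\mathbb Z$. We prove necessity for every $\rho\ne3$, without generality. For $\rho=3$, necessity holds exactly when $a$ is a square. For $\rho\ge3$ we decide whether $Y\cong X$ by a quadratic residue condition. For arbitrary $(r,s)$, we lower Nikulin's bound on the rank of critical Picard lattices from 12 to the sharp value 4. We also compute the maximal rank for each $(r,s)$, which solves a problem of Nikulin.

## 1. Introduction

Let $X$ be a complex projective K3 surface with Picard lattice $N$ of rank $\rho$ and transcendental lattice $T$. Put $Q(x)=x^2/2$. Fix $r,s\ge1$, put $n=rs$, and let $H$ be a primitive polarization with $Q(H)=n$. Define $\gamma>0$ by $H\cdot N=\gamma\mathbb Z$. Let $Y$ be the K3 surface which is the (minimally resolved) moduli space of sheaves with Mukai vector $v=(r,H,s)$. Call $X$ *general* if the only Hodge isometries of $T$ are $\pm1$.

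Primitive Mukai vectors with imprimitive $H$ reduce to this case by the isomorphisms $\nu(d_1,d_2)$ of [N3].

### Known results

For $r=s=a>1$, the main theorem of [MN1] says that $Y\cong X$ under the following condition.

> **(MN)** There is $h\in N$ with $h^2=\pm2a$ and $h\cdot H\equiv0\pmod a$, such that the primitive closure of $\mathbb ZH+\mathbb Zh$ contains $x$ with $x\cdot H=1$.

It also says that (MN) is necessary if $\gamma=1$, $\rho\le2$ and $X$ is general. These results were extended to all $(r,s)$ and $\gamma$ in [N2, MN2], with necessity still restricted to general $X$ with $\rho\le2$.

For $\rho\ge12$, one has $Y\cong X$ if and only if $\gcd(r,s,\gamma)=1$ [Mu, N1]. For arbitrary $\rho$, [MN1, Theorem 2.2.2] and [N4] express the condition $Y\cong X$ as the existence of certain isometries.

Nikulin [N3] calls a polarized K3 Picard lattice $(N,H)$ *critical* for $(r,s)$ if

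- $Y\cong X$ whenever $H\in N\subset N(X)$, and
- no primitive sublattice of smaller rank containing $H$ has this property.

Critical lattices describe the maximal Noether–Lefschetz loci on which $Y\cong X$. Nikulin found critical lattices of rank 3 and proved that their rank is at most 12 [N3, Theorem 5.4]. He asked for the exact bound $\kappa(r,s)$ for each type [N3, Problem 5.2]. In [N3] this is solved only when the bound is 1.

### New results

For $\rho\ge2$, let $m$ be the product of the primes modulo which the Gram matrix of $N$ has rank exactly 1.

**Theorem A.** *Let $r=s=a>1$. The surface $X$ need not be general.*

1. *Let $\rho\ge3$. Then $Y\cong X$ if and only if $\gcd(a,\gamma)=1$ and, for some $\alpha=\pm1$, both of the following hold:*
   - *$\alpha a$ is a square modulo $m$;*
   - *if all intersection numbers in $N$ are even, then $\alpha a$ lies in the subgroup of $(\mathbb Z/8)^*$ generated by the odd values of $Q$.*
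2. *If $\gamma=1$ and $\rho\ne3$, then $Y\cong X$ if and only if (MN) holds.*
3. *The equivalence in (2) holds for all $(X,H)$ with $\gamma=1$ and $\rho=3$ if and only if $a$ is a perfect square.*

For general $(r,s)$ we need some notation. Let $\chi=(\det,\theta)$, where $\theta$ is the spinor norm, normalized so that the reflection $\sigma_x$ has $\chi(\sigma_x)=(-1,Q(x))$. For an even $\mathbb Z_p$-lattice $L$, let $\widetilde O(L)$ be the group of isometries acting trivially on $L^*/L$. Put $\Sigma(L)=\chi(\widetilde O(L))$. Proposition 1 computes this group from the Gram matrix.

A *pair* $(A,B)$ means one of $\pm(r,s)$, $\pm(s,r)$. Write $N_p=N\otimes\mathbb Z_p$. A pair is *admissible at $p$* if:

- $(1,A)\in\Sigma(N_p)$ when $p\nmid A$;
- $(-1,B)\in\Sigma(N_p)$ when $p\nmid B$;
- $p\nmid\gamma$ when $p$ divides both $A$ and $B$.

For $p\nmid n$ the first two conditions are equivalent, since $\sigma_H\in\widetilde O(N_p)$. A pair is *admissible* if it is admissible at every prime.

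**Theorem B.** *Let $\rho\ge3$. If some pair is admissible, then $Y\cong X$. The converse holds if $T$ has no Hodge isometry of order 4, in particular if $X$ is general. It also holds whenever $\gamma=1$ or $r=s$.*

Let $P_r$ be the set of primes dividing $r$ but not $s$, and define $P_s$ symmetrically. Consider the following conditions.

- **(a)** $r$ is a square, and neither $s$ nor $-s$ is a square modulo any $p\in P_r$.
- **(a′)** The same with $r$ and $s$ interchanged.
- **(b)** $r$ and $s$ are squares, and the primes in $P_r\cup P_s$ are odd and all congruent modulo 4.
- **(c)** $rs$ is a square, both $\pm s$ are squares modulo every odd $p\in P_r$, and neither of $\pm r$ is a square modulo any $p\in P_s$.

**Theorem C.** *Every critical lattice has rank at most 4. The maximal rank $\kappa(r,s)$ is given by the first applicable line:*

1. *$\kappa=1$ if $\min(r,s)=1$;*
2. *$\kappa=2$ if (a), (a′) or (b) holds;*
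3. *$\kappa=4$ if, after possibly interchanging $r$ and $s$, we have $4\mid r$, $s$ is odd, and (c) fails;*
4. *$\kappa=3$ otherwise.*

For example, $\kappa(4,4)=2$, $\kappa(2,2)=3$ and $\kappa(4,3)=4$. Corollary 7 characterizes the critical lattices of rank 4 by local conditions.

The groups $\Sigma(L)$, and their use with strong approximation, are due to Miranda and Morrison [MM]. Theorem B applies their method to Mukai's lattice. The reciprocity argument in Proposition 8 is an instance of the classical phenomenon of spinor exceptions; compare [CX].

## 2. Local groups

All lattices are even and nondegenerate. Let $\operatorname{rk}_pL$ be the rank of the Gram matrix modulo $p$; it is even for $p=2$. Put $U_p=\mathbb Z_p^*/\mathbb Z_p^{*2}$.

Isometries of a nondegenerate subspace are extended by the identity on its orthogonal complement. Then $L\subset L'$ implies $\widetilde O(L)\subset\widetilde O(L')$. If $L$ is primitive in a unimodular lattice $\Lambda$, an isometry of $L\otimes\mathbb Q$ preserves $\Lambda$ exactly when it lies in $\widetilde O(L)$.

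We use the following classical facts.

- **(F1)** Isometries of an even unimodular $\mathbb Z_p$-lattice have unit spinor norm [MM, Ch. VII]. Embedding $L$ in such a lattice gives $\Sigma(L)\subset\{\pm1\}\times U_p$.
- **(F2)** If $\det(1+g)\ne0$, then $\chi(g)=(1,\det\frac{1+g}2)$ [Z].
- **(F3)** If $V$ has dimension at least 3 and is either a space over $k=\mathbb Q_p$ or an indefinite space over $k=\mathbb Q$, then $\chi:O(V)\to\{\pm1\}\times k^*/k^{*2}$ is onto [OM, 91:6, 101:8].
- **(F4)** For $V$ indefinite over $\mathbb Q$ of dimension at least 3, the kernel of $\chi$ is dense in the restricted product, over the finite primes, of the local kernels [OM, 104:4].

Let $R(L)\subset U_p$ be the set of classes of unit values of $Q$ on $L$. Vectors $x_i\in L$ *witness* $\xi\in\Sigma(L)$ if $\xi\in\Sigma(L')$ for every sublattice $L'\subset L$ containing vectors congruent to the $x_i$ modulo $p^3L$.

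The groups $\Sigma(L)$ are computed in [MM]. We give a proof in the form we need.

**Proposition 1.** *Let $L$ be a $\mathbb Z_p$-lattice with Gram matrix $G$, and put $R=R(L)$.*

1. *If $R\ne\emptyset$, then $\Sigma(L)$ is generated by $\{-1\}\times R$. If $\operatorname{rk}_pL\ge2$, then $R=U_p$ and $\Sigma(L)=\{\pm1\}\times U_p$.*
2. *If $R=\emptyset$, then $\Sigma(L)=\{1\}\times\Theta$, where $\Theta$ is trivial except in two cases with $p=2$:*
   - *if $G\not\equiv0\pmod4$, then $\Theta=U_2$;*
   - *if $G\equiv0\pmod4$ and $G/4$ has rank at least 2 modulo 2, then $\Theta=\{1,5\}$.*
3. *We have $(-1,u)\in\Sigma(L)$ if and only if either $u\in R$, or $p=2$ and $R=U_2\setminus\{u\}$. In the latter case three vectors witness $(-1,u)$. Every other element of $\Sigma(L)$ is witnessed by two vectors.*

*Proof.* (2) Here $G\equiv0\pmod p$. Write $g\in\widetilde O(L)$ as $1-ZG$ with $Z$ integral. Orthogonality gives $Z+Z^t=ZGZ^t$. For odd $p$, (F2) shows that $\chi(g)$ is trivial.

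Let $p=2$. The diagonal of $G$ is divisible by 4, and $Z$ is symmetric modulo 2. Hence $\det g\equiv1-\operatorname{tr}(ZG)\equiv1\pmod4$, so $\det g=1$.

Suppose $G=4G_1$, and put $P=ZG_1$. Then
$$\operatorname{tr}P=2\operatorname{tr}(ZG_1Z^tG_1),\qquad \operatorname{tr}(ZG_1Z^tG_1)\equiv\operatorname{tr}P^2\equiv\operatorname{tr}P\pmod 2.$$
Thus $4\mid\operatorname{tr}P$. By (F2),
$$\theta(g)=\det(1-2P)\equiv1+4\operatorname{tr}(\wedge^2P)\pmod8.$$
This proves the upper bounds on $\Theta$.

For the lower bounds, take $x,y\in L$ and consider $c=1+xy$ in the Clifford algebra. Its norm is
$$\nu(x,y)=1+x\cdot y+Q(x)Q(y),$$
which is a unit. We have $cz-zc=(y\cdot z)x-(x\cdot z)y$. Moreover, right multiplication by $c^{-1}=(1+yx)/\nu(x,y)$ preserves $\mathbb Z_2x+\mathbb Z_2y$. So conjugation by $c$ lies in $\widetilde O(L)$, and $\nu(x,y)\in\Theta$.

In the first exceptional case choose $x\cdot y\equiv2\pmod4$. Then $\nu(x,y)\equiv3\pmod4$ and $\nu(2x,y)\equiv5\pmod8$, and these generate $U_2$. In the second, choose $x,y$ spanning a nondegenerate plane for $G/4$ modulo 2. Then $\nu(x,y)\equiv5\pmod8$.

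(1) Let $W\subset\widetilde O(L)$ be generated by the reflections in vectors on which $Q$ is a unit. If $\operatorname{rk}_pL\ge2$, then $L$ contains a unimodular binary lattice. Such a lattice represents all units, and (F1) finishes the proof.

Otherwise choose $e$ with $u=Q(e)$ a unit. Then $L=\mathbb Z_pe\perp L_1$ and $e/2\in L^*$. For $g\in\widetilde O(L)$, the vectors $y_\pm=(ge\pm e)/2$ lie in $L$, are orthogonal, and satisfy $Q(y_+)+Q(y_-)=u$. One of these two values is a unit. Accordingly $\sigma_{y_-}$ or $\sigma_e\sigma_{y_+}$ lies in $W$ and takes $ge$ to $e$.

Repeating this gives $\widetilde O(L)=W\,\widetilde O(L_0)$, where $L_0\perp e$ and $R(L_0)=\emptyset$. It remains to show $\Sigma(L_0)\subset\chi(W)$ in the two exceptional cases of (2). Take $x,y\in L_0$ as above.

In the first case, $Q/2$ is unimodular on their span, so $Q$ represents $\pm2$ there. Thus $u,u\pm2\in R$, and $\chi(W)=\{\pm1\}\times U_2$. In the second case,
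$$Q(e)Q(e+x+y)-Q(e+x)Q(e+y)=u\,(x\cdot y)-Q(x)Q(y)\equiv4\pmod8,$$
so $(1,5)\in\chi(W)$.

(3) For $R=\emptyset$, use the vectors $x,y$ from the proof of (2). Suppose $R\neq\emptyset$. Since $U_p$ is $\mathbb Z/2$ or $(\mathbb Z/2)^2$, part (1) gives
$$\Sigma(L)=(\{1\}\times RR)\cup(\{-1\}\times RRR).$$
Here $RRR=R$ unless $|R|=3$, in which case $RRR=U_2$. ∎

We will often use one consequence. If $p\mid2n$ and $p\nmid\gamma$, choose $D\in N$ with $p\nmid H\cdot D$. Then $H$ and $D$ span a unimodular $\mathbb Z_p$-lattice, so every pair is admissible at $p$.

## 3. Good lattices and Theorem B

From now on $N$ is any hyperbolic lattice with a primitive vector $H$ satisfying $Q(H)=n$. Put $V=N\otimes\mathbb Q$. Embed $N$ primitively in an even unimodular lattice $\Lambda$, and let $T=N^\perp$. Define
$$\Lambda'=\Lambda'(r,s)=\{x-jH/r:\ x\in\Lambda,\ j\in\mathbb Z,\ x\cdot H\equiv js \pmod r\}.$$

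In the Mukai lattice $\mathbb Z\oplus\Lambda\oplus\mathbb Z$, the vector $(j,x,k)$ is orthogonal to $v$ exactly when $x\cdot H=js+kr$. The map $(j,x,k)\mapsto x-jH/r$ is an isometry from $v^\perp/\mathbb Zv$ onto $\Lambda'$, and it is the identity on $T$. Since $\sigma_H(x-jH/r)=x-kH/s$, we have
$$\sigma_H\Lambda'(r,s)=\Lambda'(s,r).\tag{1}$$

When $\Lambda=H^2(X,\mathbb Z)$, Mukai [Mu] gives a Hodge isometry $H^2(Y,\mathbb Z)\cong v^\perp/\mathbb Zv$; see also [N3, §3]. By the Torelli theorem, $Y\cong X$ if and only if
$$(g\oplus\zeta)\Lambda=\Lambda'\quad\text{for some }g\in O(V)\text{ and some rational Hodge isometry }\zeta\text{ of }T\otimes\mathbb Q.\tag{2}$$

Call $N$ *good* if $g\Lambda=\Lambda'$ for some $g\in O(V)$. By (1), this notion is symmetric in $r$ and $s$.

**Lemma 2.** *If $N$ is good, or if (2) holds, then $\gcd(r,s,\gamma)=1$.*

*Assume $\gcd(r,s,\gamma)=1$. Put $g_p=1$ for $p\nmid r$, and $g_p=\sigma_{H+rD_p}$ for $p\mid r$. Here $D_p=0$ if $p\nmid s$, and otherwise $D_p\in N$ satisfies $p\nmid H\cdot D_p$. Then $\Lambda'_p=g_p\Lambda_p$, and $\theta(g_p)$ is $r$ times a $p$-adic unit.*

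*Proof.* Suppose $p$ divides $r$, $s$ and $\gamma$. Then $H/p\in N^*\setminus N$, so $x=H/p+t\in\Lambda$ for some $t\in T^*\setminus T$. Taking $j=r/p$ gives $t\in\Lambda'$. Hence $\Lambda'\cap(T\otimes\mathbb Q)$ strictly contains $T$ and cannot be isometric to it. This proves the first assertion.

The second is clear for $p\nmid r$. For $p\mid r$, put $D=D_p$ and $h=H+rD$. Then $Q(h)=ru$, where $u=s+H\cdot D+rQ(D)$ is a unit. For $x\in\Lambda_p$ and $j=(x\cdot h)/u$,
$$\sigma_hx=(x-jD)-jH/r,\qquad (x-jD)\cdot H\equiv j(u-H\cdot D)\equiv js\pmod r.$$
So $\sigma_h\Lambda_p\subset\Lambda'_p$. Both lattices are unimodular, so they are equal. ∎

Thus $N$ is good exactly when $\gcd(r,s,\gamma)=1$ and some $g\in O(V)$ satisfies
$$g_p^{-1}g\in\widetilde O(N_p)\quad\text{for all }p.\tag{3}$$
In particular, goodness does not depend on $\Lambda$. The lemma also shows that $\zeta$ in (2) preserves $T$.

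Consequently, if $N(X)$ contains a good primitive sublattice containing $H$, then $Y\cong X$. If $X$ is general and $Y\cong X$, then $N(X)$ is good.

**Proposition 3.** *A good lattice has an admissible pair. The converse holds in rank at least 3.*

*Proof.* Both conditions imply $\gcd(r,s,\gamma)=1$, so assume this. To signs $(\delta,\epsilon)$ attach the pair $\epsilon(r,s)$ if $\delta=1$, and the pair $\epsilon(s,r)$ if $\delta=-1$. This pair is admissible at $p$ if and only if
$$\chi(g_p)\cdot(\delta,\epsilon r)\in\Sigma(N_p).\tag{4}$$
Indeed, the left side is $(\delta,\epsilon r)$ for $p\nmid r$ and $(-\delta,\epsilon s)$ for $p\in P_r$. For $p\mid\gcd(r,s)$ both conditions hold automatically.

Suppose $\chi(g_p^{-1}g)\in\Sigma(N_p)$ for all $p$, as is the case under (3). By (F1) and Lemma 2, $\theta(g)/r$ has even valuation at every prime. Hence $\chi(g)=(\delta,\epsilon r)$ for some signs, and (4) holds.

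Conversely, assume (4) for all $p$ and $\operatorname{rk}N\ge3$. By (F3), choose $g'\in O(V)$ with $\chi(g')=(\delta,\epsilon r)$. Choose $k_p\in\widetilde O(N_p)$ such that $g'^{-1}g_pk_p\in\ker\chi$. By (F4), some $g''\in O(V)$ lies in $g'^{-1}g_pk_p\widetilde O(N_p)$ for all $p$. Then $g=g'g''$ satisfies (3). ∎

Every polarized K3 Picard lattice of rank at most 19 is realized by a general $X$. In rank 20 we have $\operatorname{rk}_pN\ge18$ for all $p$, so $\gcd(r,s,\gamma)=1$ already implies goodness. Therefore **a polarized K3 Picard lattice is critical exactly when it is good and no proper primitive sublattice containing $H$ is good.**

Every hyperbolic $(N,H)$ of rank at most 10 with no $(-2)$-vector in $H^\perp$ is a polarized K3 Picard lattice. This follows from [N1] and surjectivity of the period map; see [Hu, Ch. 14].

**Proof of Theorem B.** Sufficiency follows from Proposition 3. Conversely, assume (2). The Hodge isometries of $T$ form a finite cyclic group [Hu, Ch. 3].

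Suppose this group has no element of order 4. After changing the sign of $g\oplus\zeta$, we may assume that $\zeta$ has odd order $k$. Since $(g_p^{-1}g)\oplus\zeta$ preserves $\Lambda_p$, we get $(g_p^{-1}g)^k\in\widetilde O(N_p)$. As $k$ is odd, $\chi(g_p^{-1}g)\in\Sigma(N_p)$. The proof of Proposition 3 now gives an admissible pair.

Otherwise $T$ has an isometry $J$ with $J^2=-1$. The form $x\cdot Jy$ is alternating and has the same elementary divisors as $T$. So each elementary divisor of $T$ has even multiplicity. The same holds for $N$, because $N^*/N\cong T^*/T$ and $\rho=22-\operatorname{rk}T$. In particular, every $\operatorname{rk}_pN$ is even, and every pair is admissible at every $p\nmid\gamma$. This settles the case $\gamma=1$.

If $r=s=a$ and $\gamma>1$, Lemma 2 forces $a$ to be odd and $\gamma=2$. Then $N_2=\mathbb Z_2H\perp K$. By the parity of the multiplicities, the Gram matrix of $K$ is nonzero modulo 4. If $Q(x)$ is odd for some $x\in K$, then $Q(H+2x)\equiv5Q(H)\pmod8$. If not, Proposition 1(2) applies to $K$. In both cases $(1,5)\in\Sigma(N_2)$. So the pair $(\alpha a,\alpha a)$ with $\alpha a\equiv1\pmod4$ is admissible. ∎

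## 4. Good sublattices of rank at most two

For a pair $(A,B)$ consider the equation
$$E(A,B):\qquad Ax^2+x\,(H\cdot D)+B\,Q(D)=1,\qquad x\in\mathbb Z,\ D\in N.$$
It says that $h=xH+BD$ satisfies $Q(h)=B$. The first assertion of the next lemma is the rank two criterion of [N2, MN2]. We include a short proof.

**Lemma 4.** *The lattice $N$ has a good primitive sublattice $M\ni H$ of rank at most 2 if and only if some $E(A,B)$ is solvable. If $E(A,B)$ is solvable, then $(A,B)$ is admissible.*

*Proof.* Suppose $E(A,B)$ is solvable. By symmetry assume $(A,B)=\epsilon(s,r)$. For $z\in\Lambda$ put $t=z\cdot h$ and $j=\epsilon xt$. Then $\sigma_hz=(z-tD)-jH/r$, and
$$(z-tD)\cdot H-js\equiv(z\cdot H)\bigl(1-x(H\cdot D)-Ax^2\bigr)\equiv0\pmod r.$$
Thus $\sigma_h\Lambda=\Lambda'$, so the primitive closure of $\mathbb ZH+\mathbb Zh$ is good. Since $\chi(\sigma_h)=(-1,\epsilon r)$, condition (4) shows that $(A,B)$ is admissible.

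Conversely, let $g\in O(M\otimes\mathbb Q)$ take $\Lambda$ to $\Lambda'$. Either $g$ or $\sigma_Hg$ is a reflection. By (1), after possibly interchanging $r$ and $s$, we may assume $g=\sigma_h$ with $h\in M$ primitive. Then
$$\Lambda+\mathbb Z\,h/Q(h)=\Lambda+\Lambda'=\Lambda+\mathbb Z\,H/r.$$
Hence $Q(h)=\pm r$ and $h\in(\mathbb ZH+r\Lambda)\cap M=\mathbb ZH+rM$. ∎

The equation $E(A,B)$ is solvable over $\mathbb Z_p$ in each of the following cases.

- **(E1)** $p\nmid B$ and $B\in R(N_p)$.
- **(E2)** $A$ is the square of a $p$-adic unit. Take $D=0$.
- **(E3)** $p\mid2n$ and $p\nmid\gamma$. Fix $D_0$ with $p\nmid H\cdot D_0$ and put $D=yD_0$. The left side becomes a unimodular binary form in $x,y$, so it represents 1. By Hensel's lemma we may take $y\neq0$.

**Lemma 5.** *Suppose $\operatorname{rk}N\ge4$, or $\operatorname{rk}N=3$ and $B>0$. If $E(A,B)$ is solvable over every $\mathbb Z_p$, it is solvable over $\mathbb Z$. Moreover, $h$ can approximate prescribed local solutions at finitely many primes.*

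*Proof.* This is the classical strong approximation argument. Put $L=\mathbb ZH+BN$, and let $h_p\in L_p$ satisfy $Q(h_p)=B$. By Hasse–Minkowski there is $h_0\in V$ with $Q(h_0)=B$. We may take $h_p=h_0$ for almost all $p$. Choose $u_p\in SO(V_p)$ with $u_ph_0=h_p$, almost all equal to 1. Put $W=h_0^\perp$.

We claim that there are $t\in\mathbb Q^*$ and a finite adele $(w_p)$ of $SO(W)$ with $\theta(u_pw_p)=t$ for all $p$. If $\dim W\ge3$, use (F3) with $t=1$.

Otherwise $W$ is a negative definite plane. It is similar to the norm form of an imaginary quadratic field $K$, and the rotation $z/\bar z$ has spinor norm $z\bar z$. By class field theory, $\mathbb Q^*\operatorname{Nm}(\mathbb A_K^*)$ has index 2 in the ideles. It does not contain the idele equal to $-1$ at infinity and 1 elsewhere. Hence every finite idele is a rational number times a norm, which proves the claim.

By (F3) and (F4), there is $\tau\in SO(V)$ arbitrarily close to $(u_pw_p)$ in the finite adelic topology. Take $h=\tau h_0$. ∎

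## 5. Reduction to rank at most four

**Proposition 6.** *Let $\operatorname{rk}N\ge3$, and let $(A,B)$ be admissible. Then $N$ has a good primitive sublattice $M\ni H$ of rank at most 4. One can take $M$ of rank 3 unless*
$$4\mid A,\qquad B\text{ is odd},\qquad R(N_2)=U_2\setminus\{B\}.\tag{5}$$

*Proof.* Let $S$ be the set of primes dividing $2n\det N$. At each $p\in S$, admissibility is a single condition: either one specified element lies in $\Sigma(N_p)$, or some vector has unit product with $H$. By Proposition 1(3), two vectors $x_{1,p},x_{2,p}$ witness this condition, with one exception. The exception is that $p=2$, $A$ is even, $B$ is odd and $R(N_2)=U_2\setminus\{B\}$. Then three vectors suffice.

Suppose that in the exceptional case $A\equiv2\pmod4$. All products in $N_2$ are even, since $R(N_2)\ne U_2$. Choose $e$ with $Q(e)$ odd. Both $Q(e\pm H)$ are odd, and their sum is $2Q(e)+2n\equiv2Q(e)+4\pmod8$. So the span of $H$ and $e$ represents two unit classes, and one more vector supplies the third. Thus, together with $H$, two vectors suffice unless (5) holds.

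Choose $x_1\in N\setminus\mathbb QH$ congruent to $x_{1,p}$ modulo $p^3$ for all $p\in S$. The Gram determinant $d$ of $H,x_1$ is nonzero because $N$ is hyperbolic. For each $p\mid d$ outside $S$, the lattice $N_p$ is unimodular and $H^2$ is a unit. So there is $x_{2,p}$ spanning a unimodular binary lattice with $H$.

Choose $x_2\in N$ congruent to $x_{2,p}$ modulo $p^3$ at these primes and at the primes of $S$. If (5) holds, also choose $x_3\in N$ congruent modulo 8 to the third witness.

Let $M$ be the primitive closure of the span of $H$ and the $x_i$, enlarged to rank 3 if necessary. The pair $(A,B)$ is admissible for $M$ at the primes of $S$ by construction. At every other prime, $\operatorname{rk}_pM\ge2$. By Proposition 3, $M$ is good. ∎

**Corollary 7.** *Critical lattices have rank at most 4. A polarized K3 Picard lattice of rank 4 is critical if and only if:*

- *it has exactly one admissible pair;*
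- *this pair satisfies (5); and*
- *no rank 3 sublattice of $N_2$ containing $H$ represents three classes of $U_2$.*

*Proof.* The bound follows from Propositions 3 and 6. If $N$ is critical of rank 4, every admissible pair satisfies (5), and at most one pair can do so. A sublattice as in the third condition would be generated by $H$ and two vectors. The proof of Proposition 6 would then give a good sublattice of rank 3.

Conversely, assume the three conditions. Then $N$ is good. A good proper primitive sublattice $M\ni H$ would have an admissible pair. That pair is also admissible for $N$, so it is the pair in (5). Thus $(-1,B)\in\Sigma(M_2)$ while $B\notin R(M_2)$. Proposition 1(3) gives $|R(M_2)|=3$, a contradiction. ∎

## 6. Constructing critical lattices

Say that $(A,B)$ *excludes* another pair $(A',B')$ if some odd prime $p$ satisfies one of the following.

- **(I)** $A$ is a nonzero square modulo $p$, and $A'$ is zero or a nonsquare modulo $p$.
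- **(II)** $p\mid A$ and $p\nmid B$. Moreover, either $(A',B')=(-A,-B)$ and $p\equiv3\pmod4$, or $(A',B')=(B,A)$ and $B$ is a nonsquare modulo $p$.

By quadratic reciprocity and Dirichlet's theorem:

$(*)$ *If neither $A'$ nor $AA'$ is a perfect square, then (I) holds for infinitely many primes $p\nmid2n$.*

At a prime of kind (I), we will construct $N_p=\mathbb Z_pH\oplus K$ with $Q(xH+z)\equiv nx^2\pmod p$ for $z\in K$. We call this *shape I*. Then $\Sigma(N_p)$ is trivial if $p\mid n$, and is generated by $(-1,n)$ otherwise.

At a prime of kind (II), we will make $Q$ congruent modulo $p$ to $B$ times the square of a nonzero linear form. We call this *shape II*. Then $\Sigma(N_p)$ is generated by $(-1,B)$.

In both cases $(A,B)$ is admissible at $p$ and $(A',B')$ is not. For fixed $(A,B)$ no prime is of both kinds, so several exclusions can be imposed together. Shape I at a prime $p\nmid2n$ also gives $Q(H^\perp)\subset p\mathbb Z$, so $H^\perp$ contains no $(-2)$-vector.

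**Proposition 8.** *Suppose a pair $(A,B)$ with $A,B<0$ excludes both $(r,s)$ and $(s,r)$. Then there is a critical lattice of rank 3. If $r=s$ is not a square, such a lattice exists with $\gamma=1$.*

*Proof.* If $n$ is not a square, then $(A,B)$ also excludes $(B,A)$, by $(*)$. Fix primes realizing all these exclusions.

*Choice of parameters.* Choose $k$ prime to $2B$ and divisible by the chosen primes of kind (II). Put $\Delta=k^2-4nB>0$. We may arrange that $|A|\Delta$ is not a square. To do so, take a prime $q\nmid2n$ modulo which $nB$ is a square, and prescribe $k$ modulo $q^2$ so that $q$ divides $\Delta$ exactly once.

Let $S$ be the set of primes dividing $2n\Delta$, and let $F=\mathbb Q(\sqrt{-1},\sqrt p:p\in S)$. The element
$$\xi=k/\sqrt A-2B\in\mathbb Q(\sqrt A)\subset F$$
has norm $\Delta/|A|$ from $\mathbb Q(\sqrt A)$ to $\mathbb Q$. If $\xi$ were a square in $F$, Kummer theory would give $\xi\in\mathbb Q^*\cdot\mathbb Q(\sqrt A)^{*2}$, and this norm would be a square. So $\xi$ is not a square in $F$.

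By Chebotarev's theorem there is a new prime $\ell\notin S$, split completely in $F$, such that $\xi$ is a nonsquare modulo a prime above $\ell$. The numbers $-1$ and $A$, all primes of $S$, and the norm of $\xi$ are squares modulo $\ell$. Therefore
$$kx-2B\ \text{ is a nonsquare modulo }\ell\ \text{ for both roots of }Ax^2\equiv1\pmod\ell.\tag{6}$$

*The lattice.* Let $N^0=\mathbb Z^3$, with $H=(1,0,0)$ and the hyperbolic form
$$Q=nx^2+kxy+By^2+B\Delta\ell z^2.$$
Put $N=\mathbb ZH+\mu N^0$, where $\mu$ is the product of $\ell$ and the chosen primes of kind (I). Then $N$ has shape I at the primes dividing $\mu$, and shape II at the chosen primes of kind (II).

At any other prime $p$, either $p\nmid B$ and $B\in R(N_p)$, or $p\mid B$ and $p\nmid\gamma$. So $(A,B)$ is admissible, and $N$ is good.

*The lattice $N\otimes\mathbb Z[1/(2n\Delta)]$ does not represent $B$.* Suppose $Q(x,y,z)=B$, and put $t=2By+kx$. Then
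$$(t-2B)(t+2B)=\Delta\bigl(x^2-\ell(2Bz)^2\bigr).$$
Since $\ell\mid y$, we have $Ax^2\equiv1\pmod\ell$. Hence both sides are $\ell$-adic units, and by (6) the number $t-2B$ is a nonsquare modulo $\ell$.

Let $q$ be a prime which is a nonsquare modulo $\ell$. Then $q\notin S$, and $\ell$ is a nonsquare modulo $q$. So the right side has even $q$-adic valuation. The two factors on the left are $q$-integral and differ by the unit $4B$. Hence $t-2B$ has even valuation at every such $q$. Since $-1$ is a square modulo $\ell$, so is $t-2B$. This is a contradiction.

*Conclusion.* The equation $E(A,B)$ is therefore unsolvable. If $n$ is a square, then $A/B$ is the square of a unit of $\mathbb Z[1/(2n\Delta)]$, so $E(B,A)$ is unsolvable too. All remaining pairs are inadmissible. By Lemma 4, $N$ is critical.

Finally, let $r=s=a$ be a nonsquare. By $(*)$, the pair $(-a,-a)$ excludes $(a,a)$ at a prime not dividing $2a$. Then $\gamma=\gcd(2a^2,\mu k)=1$. ∎

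**Example.** For $v=(2,H,2)$, take
$$Q=4x^2+51xy-306z^2,\qquad H=(1,0,0).$$
Here $\gamma=1$, $m=51$ and $-2\equiv7^2\pmod{51}$. So $(-2,-2)$ is admissible and $Y\cong X$. Yet $N$ has no vector of square $\pm4$.

Indeed, $Q=2$ is impossible modulo 3. If $Q=-2$, then $x(4x+51y)=2(17(3z)^2-1)$. Every prime factor of the right side is a square modulo 17, and hence so is $x$. But $4x^2\equiv-2$ gives $x\equiv\pm5\pmod{17}$, which are nonsquares.

**Proposition 9.** *Suppose $4\mid A$, $B$ is odd, and $(A,B)$ excludes the other three pairs. Then there is a critical lattice of rank 4.*

*Proof.* Fix primes realizing the exclusions. Add a prime $p\nmid2n$ modulo which $A$ is a square, and treat it as a prime of kind (I). Let $S$ consist of these primes and the prime divisors of $2n$.

For each $p\in S$ we prescribe a rank 4 lattice $L_p$ with a primitive vector $H$ satisfying $Q(H)=n$.

- At primes of kind (I), take the diagonal form $Q$ with coefficients $n,p,p,p$. At primes of kind (II), take coefficients $n,B,p,p$. In both cases $H$ is the first basis vector.
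- At the other odd primes of $S$, take a sum of two hyperbolic planes.
- At 2, choose $j\equiv A/4\pmod2$ with $A+4j^2\ne0$, and take
$$Q=-B(x^2+2y^2+2z^2)+B(A+4j^2)t^2,\qquad H=(2j,0,0,1).$$

Diagonalize each space $H^\perp\subset L_p\otimes\mathbb Q_p$. By the Chinese remainder theorem there are positive integers $c_1,c_2,c_3$ such that the diagonal form with coefficients $-c_1,-c_2,-c_3$ is isometric to this space for every $p\in S$. We may assume that $c_1$ and $c_2$ have no common prime factor outside $S$.

In the rational space with diagonal coefficients $n,-c_1,-c_2,-c_3$, let $N$ be the lattice whose completion is $L_p$ for $p\in S$ and $\mathbb Z_p^4$ otherwise. It is hyperbolic, and $\operatorname{rk}_pN\ge2$ for $p\notin S$.

At 2, the coefficient of $t^2$ is divisible by 8. So $Q$ is odd exactly when $x$ is odd, and its value modulo 8 then depends only on $(y,z)$ modulo 2. Thus
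$$R(N_2)=\{-B,-3B,-5B\}=U_2\setminus\{B\}.$$
Hence $(A,B)$ is the unique admissible pair, and it satisfies (5).

The map $(x,y,z,t)\mapsto(x,y,z)\bmod2$ kills the primitive vector $H$. A rank 3 sublattice containing $H$ therefore has image of dimension at most 2. This image has at most two points with $x=1$, so the sublattice represents at most two unit classes. Corollary 7 applies. ∎

**Example.** For $v=(4,H,3)$, the lattice with
$$Q=24t^2-3x^2-6y^2-6z^2,\qquad H=(x,y,z,t)=(2,0,0,1)$$
is critical of rank 4. It has the above form at 2, with $(A,B)=(4,3)$ and $j=1$. At 3 it has shape I, which excludes the other three pairs. It is unimodular at all other primes.

## 7. Proof of Theorem A

(1) By Lemma 2 we may assume $\gcd(a,\gamma)=1$. We apply Theorem B to the pairs $(\alpha a,\alpha a)$. They are admissible at the primes dividing $a$.

For $p\nmid a$ we have $1\in R(N_p)$, because $Q(H)=a^2$. So admissibility at $p$ says that $\alpha a$ lies in the group generated by $R(N_p)$. This is automatic if $\operatorname{rk}_pN\ge2$. For $p\mid m$ we have $R(N_p)=\{1\}$. The only remaining case is $p=2$ with all intersection numbers even. This gives the stated conditions.

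(2) First suppose (MN) holds. The primitive closure of $\mathbb ZH+\mathbb Zh$ has a basis $H,D$ with $\gcd(H\cdot D,a)=1$. So $a\mid h\cdot H$ forces $h\in\mathbb ZH+aN$. Hence $E(\alpha a,\alpha a)$ is solvable for some $\alpha$, and $Y\cong X$.

Conversely, assume $Y\cong X$ and $\gamma=1$. In particular $\rho\ge2$.

*The case $\rho=2$.* The group $T^*/T\cong N^*/N$ is cyclic, so its isometry group has exponent at most 2. If $T$ has a Hodge isometry of order 4, then $T^*/T$ is trivial, by the parity statement in the proof of Theorem B. Otherwise we may take $\zeta$ in equation (2) to have odd order. In both cases $\zeta$ acts trivially on $T^*/T$, so $N$ is good.

Lemma 4 gives $h\in\mathbb ZH+aN$ with $Q(h)=\pm a$. Since $a>1$, this vector is not a multiple of $H$. The primitive closure of $\mathbb ZH+\mathbb Zh$ is thus $N$, and (MN) holds.

*The case $\rho\ge4$.* Theorem B gives an admissible pair $(A,B)$. The equation $E(A,B)$ is solvable at $p\nmid2a$ by Proposition 1(3) and (E1). It is solvable at $p\mid2a$ by (E3). At 2, choose a solution $h_2=x_2H+ByD_0$ with $y\ne0$ and $H\cdot D_0$ odd.

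Lemma 5 gives a global solution $h=xH+BD$ close to $h_2$. Then $h^2=\pm2a$ and $a\mid h\cdot H$. Let $M$ be the primitive closure of $\mathbb ZH+\mathbb Zh$. It contains $D$, and the equation gives $x(H\cdot D)\equiv1\pmod a$. Also $M_2$ contains $(h-x_2H)/(By)$, which is close to $D_0$ and so has odd product with $H$. The positive generator of $H\cdot M$ therefore divides $2a^2$ and is prime to $2a$. It equals 1, which proves (MN).

(3) If $a$ is a square and $\gamma=1$, then $(a,a)$ is admissible by the proof of (1). Since $B=a>0$, Lemma 5 applies in rank 3, and the preceding argument gives (MN).

If $a$ is not a square, Proposition 8 gives a surface with $\rho=3$, $\gamma=1$ and $Y\cong X$ for which no equation $E(A,B)$ is solvable. So (MN) fails for this surface. ∎

## 8. Proof of Theorem C

The bound $\kappa\le4$ is Corollary 7.

**Line 1.** By Lemma 4, $\mathbb ZH$ is good exactly when $\min(r,s)=1$. In that case it is the only critical lattice.

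From now on let $r,s>1$. Take $N=\mathbb ZH+\mathbb ZD$ with $Q(D)=-t$ and $H\cdot D=1-r+st$. It solves $E(r,s)$ with $x=1$. For large $t$ it is hyperbolic with $|\det N|>4n$, so $H^\perp$ has no $(-2)$-vector. Thus $\kappa\ge2$.

**Line 2.** Let $N$ be good of rank at least 3. By Lemma 4, it suffices to solve some $E(A,B)$. If $r$ is a square, then (E1)–(E3) and Lemma 5 show that $E(r,s)$ is solvable provided
$$s\in R(N_p)\quad\text{for all }p\in P_r.\tag{7}$$

Assume (a), and let $p\in P_r$. Then $p\equiv1\pmod4$. An admissible pair puts one of $(1,\pm s)$ or $(-1,\pm s)$ in $\Sigma(N_p)$. In the first case $R(N_p)=U_p$, because $\pm s$ are nonsquares. In the second case $s\in R(N_p)$, because $-1$ is a square. So (7) holds. Condition (a′) is symmetric.

Assume (b). By symmetry we may suppose that $\epsilon(r,s)$ is admissible. If $\epsilon=1$, or if the primes in (b) are $1$ modulo 4, then (7) holds. Otherwise, for every $p\in P_s$, we have $(1,-r)\in\Sigma(N_p)$ with $-r$ a nonsquare. So $R(N_p)=U_p$, and the symmetric version of (7) solves $E(s,r)$.

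**Line 3.** By Proposition 9, it suffices to find $\epsilon$ such that $(A,B)=\epsilon(r,s)$ excludes the other three pairs.

- *Neither $s$ nor $rs$ is a square.* Take $\epsilon=1$ and use $(*)$.
- *$s$ is a square.* Since (a′) fails, some $\epsilon r$ is a square modulo some $p\in P_s$. If $r$ is a perfect square, choose $\epsilon=1$. Then (I) at $p$ excludes $\pm(s,r)$, and $(*)$ excludes $(-A,-B)$.
- *$rs$ is a square and $s$ is not.* Since (c) fails, for some $\epsilon$ either $\epsilon s$ is a nonsquare modulo an odd $p\in P_r$, or $\epsilon r$ is a square modulo some $p\in P_s$. Then (II) or (I), respectively, excludes $(B,A)$. The two pairs of opposite sign are excluded by $(*)$.

**Line 4, upper bound.** Suppose $N$ is critical of rank 4. By Corollary 7 and symmetry, its unique admissible pair is $(A,B)=\epsilon(r,s)$, with $4\mid r$ and $s$ odd. Since line 3 does not apply, (c) holds. We show that $(B,A)$ is also admissible, which is a contradiction.

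- At 2, condition (5) gives $\Sigma(N_2)=\{\pm1\}\times U_2$.
- At $p\nmid n$, the numbers $A$ and $B$ have the same square class.
- At $p\mid\gcd(r,s)$, the condition does not depend on the pair.
- At odd $p\in P_r$, the number $B$ is a square, so $(1,B)\in\Sigma(N_p)$.
- At $p\in P_s$, we have $(1,A)\in\Sigma(N_p)$ with $A$ a nonsquare, so $R(N_p)=U_p$.

**Line 4, lower bound.** First, if $r$ is a square then $2\notin P_r$. Otherwise $4\mid r$ and $s$ is odd, so (c) holds. This makes $s$ a square and $P_s$ empty, which gives (a′), a contradiction. The symmetric statement holds for $s$.

By Proposition 8, it suffices to find a negative pair excluding both positive pairs. Up to symmetry there are three cases.

- *Neither $r$ nor $s$ is a square.* Use $(-r,-s)$ and $(*)$.
- *$r$ is a square and $s$ is not.* Since (a) fails, $s$ or $-s$ is a square modulo some odd $p\in P_r$. If $-s$ is, then $(-s,-r)$ excludes $(r,s)$ by (I). Otherwise $p\equiv3\pmod4$, and $(-r,-s)$ excludes $(r,s)$ by (II). In both cases $(*)$ excludes $(s,r)$.
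- *Both are squares.* Since (a), (a′) and (b) fail, there are odd primes $p\in P_r$ and $q\in P_s$ with $p\not\equiv q\pmod4$. By symmetry assume $p\equiv3$ and $q\equiv1\pmod 4$. Then $(-r,-s)$ excludes $(r,s)$ by (II) at $p$, and excludes $(s,r)$ by (I) at $q$.

This completes the proof. ∎
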